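\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F^2}
\newcommand{\As}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal stability constants for the STFT]{Optimal stability constants in the Faber--Krahn inequality for the short-time Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

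\begin{document}

\begin{abstract}
G\'omez, Guerra, Ramos and Tilli proved that the deficit in the Faber--Krahn inequality for the short-time Fourier transform controls the squared distance of the function to the Gaussians and the squared asymmetry of the set. We find the true dependence of both estimates on the measure $s$ of the set. The best constant in the first is comparable to $(e^s-1)/s$ for all $s$. It equals $(e^s-1)/s$ for all large $s$, and equals $2$ for $s\le 1/2$. The best constant in the second is comparable to $e^s/s$, which settles a problem raised by those authors. We also find the optimal orders in higher dimensions, where the function estimate is sharp up to a factor independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $\varphi(x)=2^{1/4}e^{-\pi x^2}$, and for $z=(x_0,\omega_0)\in\R^2$ let $\varphi_z(x)=e^{2\pi i\omega_0x}\varphi(x-x_0)$. The \emph{short-time Fourier transform} (STFT) of $f\in L^2(\R)$ is $\mathcal Vf(z)=\ip{f,\varphi_z}$. Throughout, $f\neq0$ and $\Omega$ is a measurable set of measure $s\in(0,\infty)$. The Faber--Krahn inequality of Nicola and Tilli \cite{NT} says that the deficit
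\[
\delta(f;\Omega):=1-\frac{\int_\Omega|\mathcal Vf|^2}{(1-e^{-s})\|f\|_2^2}
\]
is nonnegative, and vanishes only if $f=c\varphi_z$ and $\Omega$ is a disc centred at $z$. The distance to these optimizers is measured by
\[
\dist(f):=\min_{z,\ |c|=\|f\|_2}\frac{\|f-c\varphi_z\|_2}{\|f\|_2},\qquad
\As(\Omega):=\inf\Big\{\frac{|\Omega\triangle B|}{s}: B\text{ a ball},\ |B|=s\Big\}.
\]

\begin{known}[G\'omez, Guerra, Ramos and Tilli \cite{GGRT}]\label{thm:GGRT}
There are computable constants $C$ and $K(s)$ such that
\[
\dist(f)\le C\big(e^s\delta(f;\Omega)\big)^{1/2},\qquad \As(\Omega)\le K(s)\,\delta(f;\Omega)^{1/2}.
\]
\end{known}

The same paper shows that the power of $\delta$ is optimal, and that $e^s$ cannot be replaced by $e^{cs}$ with $c<1$. Its proof gives $K(s)$ of order $e^{2s}$ for large $s$, and the growth $e^{s/2}$ is conjectured at the end of \cite[Section 4]{GGRT}. We improve both estimates to their optimal order, which in each case is smaller than $e^{s/2}$ by a factor $\sqrt s$ for large $s$.

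\begin{theorem}[Stability with optimal dependence on the measure]\label{thm:main}
For all $f$ and $\Omega$, with $\delta=\delta(f;\Omega)$,
\begin{equation}\label{eq:fun}
\dist(f)^2\le 4\,\frac{e^s-1}{s}\,\delta .
\end{equation}
Moreover, for a computable absolute constant $C$,
\begin{equation}\label{eq:set}
\As(\Omega)^2\le C\,\frac{1+s}{s^2}\,\log\big(1+(e^s-1)\delta\big)\le 2C\,\frac{e^s}{s}\,\delta .
\end{equation}
\end{theorem}

One would next like to know the smallest constant $C_*(s)$ such that $\dist(f)^2\le C_*(s)\,\delta(f;\Omega)$ whenever $|\Omega|=s$. There are two natural candidates: the value $2$, coming from very spread out functions, and the value $(e^s-1)/s$, coming from the second variation at $\varphi$ computed in \cite[Section 5]{GGRT}.

\begin{theorem}[The best constant]\label{thm:best}
\leavevmode
\begin{enumerate}
\item[(i)] For all $s>0$ we have $\max\{2,\frac{e^s-1}{s}\}\le C_*(s)\le\min\{2e^s,4\frac{e^s-1}{s}\}$. In particular, the best constant $C$ in Theorem \ref{thm:GGRT} is $\sqrt2$.
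\item[(ii)] $C_*(s)=2$ for $0<s\le\frac12$.
\item[(iii)] There is $s_0<\infty$ such that $C_*(s)=\frac{e^s-1}{s}$ for all $s\ge s_0$.
\item[(iv)] $C_*(s)>\frac{e^s-1}{s}$ for $s<\frac{1+\sqrt5}{2}$. Thus the lower bound in (i) is strict for some $s$, for instance $s=\frac32$.
\end{enumerate}
\end{theorem}

We do not compute $s_0$, and the exact value of $C_*(s)$ for $\frac12<s<s_0$ is left open.

\begin{remark}[Sharpness]\label{rem:sharp}
For each $s>0$, both bounds for $\As(\Omega)^2$ in \eqref{eq:set} are attained by ellipses up to an absolute factor; see Section \ref{sec:sharp}.
\end{remark}

\begin{remark}[Higher dimensions]
Theorem \ref{thm:d} determines the best constant in the function estimate up to a factor $16$, for every measure and every dimension. It also gives the optimal dependence on $s$ of the set estimate.
\end{remark}

Let $\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\cdots$ be the eigenvalues of the localization operator $L_\Omega=\mathcal V^*1_\Omega\mathcal V$. Applied to a first eigenfunction, \eqref{eq:set} shows that asymmetry changes the exponential rate in the Faber--Krahn bound.

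\begin{cor}
For a computable absolute constant $c>0$,
\[
\lambda_1(\Omega)\le 1-\exp\Big(-s+c\,\frac{s^2}{1+s}\,\As(\Omega)^2\Big).
\]
\end{cor}

Theorem \ref{thm:GGRT} has counterparts for Wehrl entropies \cite{FNT}, Bergman spaces \cite{GKMR} and polynomials \cite{GO1,GO2}, and Ramos \cite{Ra} proved that the power of $\delta$ remains optimal for eigenfunctions. To our knowledge, its dependence on $s$ had not been brought to the optimal order, and $C_*(s)$ was not known for any $s$.

\subsection{Strategy of the proof in the Fock space}\label{sec:fock}
We fix notation in any dimension $d$; unless stated otherwise, $d=1$ in Sections \ref{sec:fun}--\ref{sec:sharp}. After the Bargmann transform and a dilation by $\sqrt\pi$, Lebesgue measure becomes $dm=\pi^{-d}dz$ on $\C^d$, and $|\mathcal Vf|^2$ becomes
\[
u=u_F:=|F|^2e^{-|z|^2},
\]
where $F$ lies in the Fock space $\F$ of entire functions with $\|F\|^2=\int u_F\,dm<\infty$. From now on $|E|=m(E)$, and volume integrals are taken with respect to $m$. In particular, the planar disc $D_\sigma(w)=\{|z-w|^2<\sigma\}$ has measure $\sigma$. We write $D_\sigma=D_\sigma(0)$.

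The function $u_F$ vanishes at infinity, and $T=T_F:=\max u_F\le\|F\|^2$. Translations of $u_F$ are induced by unitary operators on $\F$. We normalize $\|F\|=1$, so that, by the reproducing property \cite[Lemma 2.5]{GGRT},
\begin{equation}\label{eq:dist}
\dist(f)^2=2(1-\sqrt T).
\end{equation}

Let $u^*$ be the decreasing rearrangement of $u$, and let $v^*(\sigma)=e^{-(d!\sigma)^{1/d}}$ be that of $e^{-|z|^2}$. Put
\[
\rho=(d!s)^{1/d},\qquad \Lambda=\Lambda(s)=\int_0^sv^*,\qquad \gamma=se^{-\rho},\qquad I(s)=I_F(s)=\int_0^su^*,
\]
\[
t=u^*(s),\qquad A=\{u>t\},\qquad r=te^{\rho}.
\]
The set $A$ is open and bounded, $|A|=s$, and $I(s)=\int_Au\ge\int_\Omega u=\Lambda(1-\delta)$. It is proved in \cite{NT} that $u^*/v^*$ is nondecreasing and that $I\le\Lambda$. The monotonicity gives
\begin{equation}\label{eq:mono}
Tv^*\le u^*\le rv^*\ \text{ on }[0,s],\qquad r\le\frac{1-I(s)}{1-\Lambda}.
\end{equation}

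We use two more known results. The first is a consequence of De Palma's majorization theorem \cite[Theorem 5]{DP}, derived by Abreu \cite[Theorem 1]{Ab}.

\begin{known}\label{thm:KF}
If $d=1$, then $\lambda_1(\Omega)+\lambda_2(\Omega)\le\int_{D_s}(1+|z|^2)e^{-|z|^2}=2\Lambda-\gamma$.
\end{known}

Recall that $\lambda_1(\Omega)+\lambda_2(\Omega)$ is the maximum of $\int_\Omega(u_{F_1}+u_{F_2})$ over orthonormal pairs. The second result is the quantitative Saint-Venant inequality of Brasco, De Philippis and Velichkov \cite{BDV}, made effective by Guerra, Machado and Ramos \cite[Theorem 1.2]{GMR}.

\begin{known}\label{thm:SV}
For an open set $U\subset\R^n$ of finite measure, let $w_U\in H_0^1(U)$ solve $-\Delta w_U=1$. If $B$ is a ball of the same measure, then $\int_Uw_U\le(1-c_n\As(U)^2)\int_Bw_B$, with $c_n>0$ computable.
\end{known}

The main idea is to study a function for which the \emph{stability} inequality is worst. Ramos \cite{Ra} found that, at a local maximizer of $\lambda_1$, the derivative of the first eigenfunction is again a first eigenfunction. The same mechanism survives a penalization by $T$: the derivative of the worst function is nearly as concentrated as the function itself, and Theorem \ref{thm:KF} limits how concentrated the two can be. For the set estimate we use that $\log(u/t)$ is a multiple of $w_A$. For Theorem \ref{thm:best}(iii) we take the second variation at the worst function in the direction of its derivative, and compare it with Cauchy's formula on $\p A$.

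\subsection*{Outline}
Sections \ref{sec:fun} and \ref{sec:set} prove Theorem \ref{thm:main} and the upper bounds in Theorem \ref{thm:best}(i)--(ii). Section \ref{sec:large} proves the upper bound in (iii). Section \ref{sec:sharp} contains all the lower bounds, and Section \ref{sec:d} treats higher dimensions.

\section{Proof of the function estimate}\label{sec:fun}

The first two results hold in any dimension. Write $\p_j=\p/\p z_j$; its adjoint in $\F$ is multiplication by $z_j$. The operator $N=\sum_jz_j\p_j$ is self-adjoint with compact resolvent. Its quadratic form is $\|\nabla F\|^2:=\sum_j\|\p_jF\|^2$, and
\begin{equation}\label{eq:moments}
\|\nabla F\|^2=\int(|z|^2-d)\,u_F,\qquad \ip{\p_jF,F}=\int\bar z_j\,u_F .
\end{equation}
For a bounded real symbol $q$, define $L_q$ by $\ip{L_qF,G}=\int qF\bar Ge^{-|z|^2}$.

\begin{lemma}\label{lem:comm}
Let $F_1,\dots,F_k$ be unit vectors in the domain of $N$, and let $u=\sum_iu_{F_i}$. For a bounded, piecewise continuous $b\colon[0,k]\to\R$, set
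\[
E_j=\sum_i\Big(\ip{L_{b(u)}\p_jF_i,\p_jF_i}-\ip{z_j\p_jF_i,L_{b(u)}F_i}\Big).
\]
If $k=1$, then $E_j=0$. If $k$ is arbitrary and $b=1_{(t,\infty)}$ with $t>0$, then $E_j\ge0$.
\end{lemma}

\begin{proof}
Let $K=\sum_i|F_i|^2$. Then $E_j=\int b(u)\,\bar\p_j(e^{-|z|^2}\p_jK)$, and the factor multiplying $b(u)$ is integrable. By dominated convergence we may assume that $b$ vanishes near $0$. With $B(y)=\int_0^yb$, the integrand equals, almost everywhere,
\[
b(u)\,\bar\p_j(u\,\p_j\log K)=\bar\p_j\big(B(u)\,\p_j\log K\big)+\big(ub(u)-B(u)\big)\,\p_j\bar\p_j\log K .
\]
The first term integrates to zero, because $B(u)$ is Lipschitz with compact support in $\{K>0\}$. On $\{K>0\}$ we have $\p_j\bar\p_j\log K\ge0$, with equality if $k=1$. Finally, $ub(u)-B(u)=t1_{\{u>t\}}$ when $b=1_{(t,\infty)}$.
\end{proof}

\begin{prop}\label{prop:gap}
Let $g>0$, and suppose that $\lambda_1(\Omega)+\lambda_2(\Omega)\le2\Lambda-g$ for all $\Omega\subset\C^d$ of measure $s$. Then every unit vector $F\in\F$ satisfies
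\[
I_F(s)\le\Lambda-\frac g2\,(1-T_F^2).
\]
\end{prop}

\begin{proof}
Fix $\e>0$ and $2\le p<\infty$, and consider on the unit sphere the functional
\[
J(F)=I_F(s)-\frac g2\|u_F\|_{L^p}^2-\e\|\nabla F\|^2 .
\]
The first two terms are bounded and norm continuous, and the sublevel sets of $\|\nabla F\|$ in the sphere are compact. So $J$ has a maximizer $F$. Translations of $u=u_F$ affect only the last term. By \eqref{eq:moments}, the barycentre of $u$ is therefore $0$, that is,
\begin{equation}\label{eq:orth}
\ip{\p_jF,F}=0\quad\text{for all }j.
\end{equation}

The function $F$ remains a maximizer if the first term of $J$ is replaced by the integral over the fixed set $A=\{u>t\}$. The Euler--Lagrange equation of this problem shows that $F$ is in the domain of $N$ and that, for some $\lambda\in\R$,
\[
L_{b(u)}F=\lambda F+\e NF,\qquad b(y)=1_{(t,\infty)}(y)-g\|u\|_{L^p}^{2-p}y^{p-1}.
\]
Pairing with $F$ gives $\lambda+\e\|\nabla F\|^2=I(s)-g\|u\|_{L^p}^2$. Now pair with $NF$. Lemma \ref{lem:comm}, together with $b(u)\le1_A$ and $\|NF\|\ge\ip{NF,F}=\|\nabla F\|^2$, gives
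\[
\sum_j\int_Au_{\p_jF}\ge\ip{NF,L_{b(u)}F}=\lambda\|\nabla F\|^2+\e\|NF\|^2\ge\big(I(s)-g\|u\|_{L^p}^2\big)\|\nabla F\|^2 .
\]
If $F$ is not constant, then some $G=\p_jF/\|\p_jF\|$ has $\int_Au_G\ge I(s)-g\|u\|_{L^p}^2$. By \eqref{eq:orth} the pair $F,G$ is orthonormal, so
\[
2I(s)-g\|u\|_{L^p}^2\le2\Lambda-g,
\]
and $J(F)\le\Lambda-g/2$. If $F$ is constant, then $J(F)=\Lambda-\frac g2p^{-2d/p}$. In both cases $\max J\le\Lambda-\frac g2p^{-2d/p}$. Evaluate $J$ at any polynomial of norm one, and let $\e\to0$ and $p\to\infty$. This proves the claim for polynomials, and density gives it in general.
\end{proof}

\begin{proof}[Proof of \eqref{eq:fun} and of the upper bounds in Theorem \ref{thm:best}(i)--(ii)]
By Theorem \ref{thm:KF} we can take $g=\gamma=se^{-s}$. This gives
\begin{equation}\label{eq:key}
1+(e^s-1)\delta\ \ge\ e^s\big(1-I(s)\big)\ \ge\ 1+\frac s2\,(1-T^2).
\end{equation}
By \eqref{eq:dist},
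\begin{equation}\label{eq:key2}
\dist(f)^2\le\frac{4}{(1+\sqrt T)(1+T)}\,\frac{e^s-1}{s}\,\delta ,
\end{equation}
which implies \eqref{eq:fun}.

Let $x=(1-e^{-s})/s$. If $\sqrt T\le x$, then $\int_\Omega u\le sT$ gives $\delta\ge1-T/x\ge1-\sqrt T$, that is, $\dist(f)^2\le2\delta$. If $\sqrt T>x$, the coefficient of $\delta$ in \eqref{eq:key2} is at most $4xe^s/((1+x)(1+x^2))$. This never exceeds $2e^s$. For $s\le\frac12$ it is less than $2$, since then $x\ge\frac34$ and $xe^s\le1.3$.
\end{proof}

\section{Proof of the set estimate}\label{sec:set}

We compare $A$ with a ball, and $\Omega$ with $A$. Let $a=|A\setminus\Omega|\le s$, so that
\begin{equation}\label{eq:tri}
\As(\Omega)\le\As(A)+2a/s .
\end{equation}

\begin{lemma}\label{lem:set}
In any dimension, with a computable constant $C_d$,
\[
\rho\,\As(A)^2\le C_d\log\frac rT,\qquad 2\Lambda(s)-\Lambda(s-a)-\Lambda(s+a)\le2\Lambda(s)\,\delta .
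\]
\end{lemma}

\begin{proof}
The function $\log(u/t)$ is smooth near $\overline A$, vanishes on $\p A$, and has Laplacian $-4d$. So it equals $4d\,w_A$ on $A$. For the ball $B=\{|z|^2<\rho\}$ we have $4d\,w_B=\rho-|z|^2$, with integral $\rho s/(d+1)$. By \eqref{eq:mono},
\[
\int_A\log\frac ut=\int_0^s\log\frac{u^*}{t}\ge\int_0^s\log\frac{Tv^*}{re^{-\rho}}=\frac{\rho s}{d+1}-s\log\frac rT .
\]
Theorem \ref{thm:SV} now gives the first inequality. The second follows from
\[
2\int_\Omega u\le\int_\Omega u+\int_Au=\int_{\Omega\cap A}u+\int_{\Omega\cup A}u\le\Lambda(s-a)+\Lambda(s+a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:set}]
Put $R=1+(e^s-1)\delta=e^s\int_{\C\setminus\Omega}u$. If $T<1/(2+s)$, then $R\ge e^s(1-sT)\ge e^s/(1+s/2)\ge e^{s/2}$, and the first inequality in \eqref{eq:set} follows from $\As\le2$.

Suppose that $T\ge1/(2+s)$. Since $\log(1/T)/(1-T)$ is decreasing in $T$, we have $\log(1/T)\le2(1-T)\log(2+s)$. By \eqref{eq:key} and concavity, $\log R\ge(1-T)\log(1+s/2)$. Also $\log(2+s)\le2\frac{1+s}s\log(1+s/2)$, and $r\le R$ by \eqref{eq:mono}. Hence
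\[
\log\frac rT\le5\,\frac{1+s}{s}\log R,\qquad\text{so}\qquad\As(A)^2\le5C_1\frac{1+s}{s^2}\log R .
\]
The second inequality of Lemma \ref{lem:set} reads $\cosh a\le R$. As $\tanh x\ge x/(1+s)$ on $[0,s]$, it gives $a^2\le2(1+s)\log R$. Now \eqref{eq:tri} proves the first inequality in \eqref{eq:set}. The second follows from $\log R\le R-1$ and $(1+s)(1-e^{-s})\le2s$.
\end{proof}

\section{The best constant for large sets}\label{sec:large}

Call a unit vector $F\in\F$ \emph{exceptional} for $s$ if
\begin{equation}\label{eq:exc}
e^s\big(1-I(s)\big)<1+2s(1-\sqrt T).
\end{equation}
This forces $T<1$. The bound $C_*(s)\le(e^s-1)/s$ says exactly that there is no exceptional function. We assume that exceptional functions exist along a sequence $s\to\infty$, and derive a contradiction. All limits refer to this sequence, $s$ is taken large, and $C$ denotes constants independent of $s$.

Given an exceptional $F$, we translate and rotate so that $u(0)=T$ and
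\[
F(z)=\sqrt T\,\big(1+\tfrac\beta2z^2+\cdots\big),\qquad 0\le\beta\le1.
\]
The linear term vanishes, and $\beta\le1$, because $u$ has a maximum at $0$. Put
\[
h=F'/F,\qquad \ell=\log(r/T)\ge0,
\]
so that $h(0)=0$ and $h'(0)=\beta$. By \eqref{eq:mono} and \eqref{eq:exc}, we have $r\le1+2s(1-T)$ and
\begin{equation}\label{eq:logE}
\int_E\log u\le\int_0^\sigma\log u^*\le\sigma\log r-\frac{\sigma^2}2\qquad\text{whenever }|E|=\sigma\le s .
\end{equation}
Take $E=D_s$ and use Jensen's formula. Counting zeros with multiplicity, we get
\begin{equation}\label{eq:jensen}
\sum_{a\in D_s,\ F(a)=0}\phi\Big(\frac{|a|^2}s\Big)\le\ell,\qquad\phi(x)=\log\frac1x-1+x\ge0 .
\end{equation}

\subsection{Exceptional functions are close to Gaussians}

\begin{lemma}\label{lem:close}
For any choice of exceptional functions, normalized as above:
\begin{enumerate}
\item[(a)] for each fixed $\theta\in(0,1)$, the set $D_{\theta s}\setminus A$ is covered by $O(\log s)$ discs of radius $1/s$;
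\item[(b)] $T\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textsc{Step I:} \emph{Growth of $F$.} Since $sT\ge I(s)\ge\frac12$, we have $\ell\le\ell_0:=3\log s$. We claim that
\begin{equation}\label{eq:growth}
\log u(z)\le\log r-x+3\ell_0^{1/3}x^{2/3},\qquad x=\min\{|z|^2,s\}.
\end{equation}
For $x\le\ell_0$ this follows from $u\le T\le r$. Otherwise let $\vartheta=(\ell_0/x)^{1/3}$, $\sigma_1=(1-\vartheta)^2x$ and $\sigma_2=\vartheta^2x$. The discs $D_{\sigma_1}$ and $D_{\sigma_2}(z)$ are disjoint. By subharmonicity, $\int_{D_\sigma(w)}\log u\ge\sigma\log u(w)-\sigma^2/2$ for any disc. So \eqref{eq:logE}, applied to the union of the two discs, gives
\[
\log\frac{u(z)}r\le-\sigma_1+\frac{\sigma_1}{\sigma_2}\ell\le-x+2\vartheta x+\frac{\ell_0}{\vartheta^2},
\]
which is \eqref{eq:growth}.

It follows that $\log|F|\le s^{0.7}$ on $D_s$, and that $u\le rs^{-350}$ outside $D_*:=D_{700\log s}$. As $|A|=s$ and $\int_Au\to1$, we obtain
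\begin{equation}\label{eq:tight}
\int_{D_*}u\to1 .
\end{equation}
Hence $1/T=O(\log s)$ and $\ell\le1.1\log s$. By \eqref{eq:jensen}, $F$ has $O(\log s)$ zeros in $D_{\theta s}$ for each fixed $\theta<1$, and at most one zero in $D_{s^{0.4}}$. Let $b$ be the reciprocal of this zero if it exists, and let $b=0$ otherwise.

\smallskip
\textsc{Step II:} \emph{Factorization.} Fix $\theta<\theta'<1$, and write $F=\mathcal Be^{g}$ on $D_{\theta's}$, where $\mathcal B$ is the finite Blaschke product of this disc formed with the zeros of $F$. The maximum principle gives $\Re g\le s^{0.7}$, while $\Re g(0)\ge\log\sqrt T\ge-\log s$. The Borel--Carath\'eodory and Cauchy inequalities then give
\[
\Re g=O(s^{0.7}),\qquad g''=O(s^{-0.3})\qquad\text{on }D_{\theta s}.
\]
At a point of $D_{\theta s}$ at distance at least $1/s$ from the zeros of $\mathcal B$, we have $\log|\mathcal B|=O(\log^2s)$. There $\log u\ge-\theta s-O(s^{0.7})>\log r-s=\log t$. This proves (a).

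On $D_*$, the zeros outside $D_{s^{0.4}}$ and the denominators of $\mathcal B$ contribute $O(s^{-0.4}\log s)$ to $(\log F)''$. So the entire function $H=F/(1-bz)$ satisfies $(\log H)''=O(s^{-0.3})$ on $D_*$. At the origin, $(\log H)'=b$ and $(\log H)''=\beta+b^2$. Therefore $|b|\le1+o(1)$ and
\begin{equation}\label{eq:profile}
H(z)=\sqrt T\,e^{bz}\,(1+o(1))\qquad\text{uniformly on }D_* .
\end{equation}

\smallskip
\textsc{Step III:} \emph{Proof of} (b). Pass to any subsequence along which $|b|^2\to y\in[0,1]$. We have $\|(1-bz)e^{bz}\|^2\to e^y(1-y+y^2)\le e^y$. So \eqref{eq:tight} and \eqref{eq:profile} show that $T\to T_\infty\ge e^{-y}$, and it suffices to prove that $y=0$.

Suppose that $y>0$. Then $H\in\F$ and $\|H\|^2\ge u_H(\bar b)\to T_\infty e^y\ge1$. By (a), the set $A'=A\cup D_{\theta s}$ has measure $s+o(1)$. Outside it, $|1-bz|^2\ge(\theta y-o(1))s$. The Faber--Krahn inequality for $H$ on $A'$ gives
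\[
1-I(s)\ge\int_{\C\setminus A'}|1-bz|^2u_H\ge(\theta y-o(1))\,se^{-s}.
\]
Comparing with \eqref{eq:exc} and letting $\theta\to1$, we get $y\le2(1-e^{-y/2})$. This is false for $y>0$.
\end{proof}

We record two consequences. First, the power series of $F$ gives $\beta^2\le2(1-T)/T$ and, by Cauchy--Schwarz,
\[
|F(z)-\sqrt T|\le\sqrt{1-T}\,\big(e^{|z|^2}-1-|z|^2\big)^{1/2}\le\sqrt{2(1-T)}\,\big(e^{|z|^2/2}-1\big).
\]
Since $T\to1$, the origin is the only global maximum point of $u$, and it is nondegenerate.

Second, \eqref{eq:key} at $s/2$, together with \eqref{eq:mono} and \eqref{eq:exc}, gives
\[
1+\frac s4(1-T)\le e^{s/2}\big(1-I(s/2)\big)\le(1-e^{-s/2})\,r+e^{-s/2}\big(1+2s(1-T)\big).
\]
Hence $r-1\ge s(1-T)/5$, and so
\begin{equation}\label{eq:r}
r>1,\qquad s\beta^2+\ell\le C(r-1),\qquad \frac{r-1}{s}\le2(1-T)\to0 .
\end{equation}

\subsection{The second variation}
Since $u$ is real analytic, $\p A$ consists of finitely many points and rectifiable analytic arcs. Put
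\[
\xi=z-\bar h=-\tfrac12\nabla\log u,\qquad d\varsigma=\frac{|dz|}{2\pi|\xi|}\quad\text{on }\p A,
\]
where the real gradient is viewed as a complex number. By Hopf's lemma, $\xi\ne0$ in the interior of each arc. Orient $\p A$ so that $A$ lies to its left. Then
\begin{equation}\label{eq:dz}
\frac{dz}{2\pi i}=\xi\,d\varsigma,\qquad |\xi|^2\,d\varsigma=(\bar z-h)\frac{dz}{2\pi i}.
\end{equation}

\begin{lemma}\label{lem:second}
The exceptional functions can be chosen so that, for some $\alpha\in\C$,
\begin{equation}\label{eq:W}
W:=\int_{\p A}|h-\alpha|^2\,d\varsigma\le\frac{s\beta^2}{r(1-\beta^2)} .
\end{equation}
\end{lemma}

\begin{proof}
\textsc{Step I:} \emph{Choice of $F$.} Condition \eqref{eq:exc} reads $I_F(s)-2\gamma\sqrt{T_F}>\Lambda-2\gamma$. It is an open condition, so some polynomial satisfies it. Hence, for small $\e>0$, a maximizer $F$ of $I_F(s)-2\gamma\sqrt{T_F}-\e\|F'\|^2$ on the unit sphere is exceptional. As in Proposition \ref{prop:gap}, a maximizer exists and satisfies $F'\perp F$. After our normalization, the penalty becomes $\e\|PF\|^2$, where $P=\p_z-c$ for some $c\in\C$, and $PF\perp F$.

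Let $\kappa=\gamma/\sqrt T$. By homogeneity and the inequality $2\sqrt{T_H}\|H\|\le T_H/\sqrt T+\sqrt T\|H\|^2$, there is $\lambda\in\R$ such that
\[
I_H(s)-\kappa T_H-\e\|PH\|^2-\lambda\|H\|^2\le0\qquad\text{whenever }H,H'\in\F,
\]
with equality for $H=F$. In terms of the quadratic form
\[
Q(H)=\int_Au_H-\kappa|H(0)|^2-\e\|PH\|^2-\lambda\|H\|^2,
\]
this says that $Q(F)=0$ and
\begin{equation}\label{eq:Q}
Q(H)+\Big(I_H(s)-\int_Au_H\Big)\le\kappa\big(T_H-|H(0)|^2\big).
\end{equation}

Take $H=F+\eta G$ with $G,G'\in\F$ and $\eta\in\C$ small. The bracket on the left is nonnegative. The right-hand side is $O(|\eta|^2)$, since the maximum of $u$ is unique and nondegenerate. So $F$ is in the kernel of $Q$. That is, $F$ lies in the domain of $P^*P$, which is that of $N$, and
\[
L_AF-\kappa F(0)-\e P^*PF=\lambda F .
\]
Pair this with $zF'$. Lemma \ref{lem:comm} gives $\ip{zF',L_AF}=\int_Au_{F'}$. From $[\p_z,P^*]=1$ and $PF\perp F$ we get $\ip{zF',P^*PF}=\|PF'\|^2+\|PF\|^2$. Since $F'(0)=0$, it follows that $Q(F')=\e\|PF\|^2\ge0$. Thus \eqref{eq:Q} gives
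\begin{equation}\label{eq:compete}
I_H(s)-\int_Au_H\le\kappa\,(T_H-T)\qquad\text{for }H=F+\eta F'.
\end{equation}

\smallskip
\textsc{Step II:} \emph{Expansion of \eqref{eq:compete}.} We have $u_H=u\,|1+\eta h|^2$. Near the origin,
\[
\log(u_H/T)=-|z|^2+\beta\Re z^2+2\beta\Re(\eta z)+O(|z|^3+|\eta|^3).
\]
Hence $T_H-T=T\beta^2|\eta|^2/(1\mp\beta)+o(|\eta|^2)$, with the upper sign for real $\eta$ and the lower sign for imaginary $\eta$.

Let $\Sigma\subset\p A$ be a finite union of disjoint compact arcs on which $\xi\ne0$, and let $\alpha_\Sigma$ be the $\varsigma$-average of $h$ on $\Sigma$. Parametrize short normal segments through the points $y\in\Sigma$ by a coordinate $v$, vanishing on $\Sigma$ and increasing outwards, such that $dm=dv\,d\varsigma(y)$. Then $u=t(1-v+O(v^2))$.

Let $\eta$ be real and $\psi=2\Re(h-\alpha_\Sigma)$. Moving the boundary of $A$ from $v=0$ to $v=\eta\psi(y)$ preserves the measure. So the left-hand side of \eqref{eq:compete} is at least
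\[
t\int_\Sigma\int_0^{\eta\psi}\big(1-v+2\eta\Re h(y)\big)\,dv\,d\varsigma+O(|\eta|^3)
=2t\eta^2\int_\Sigma\big(\Re(h-\alpha_\Sigma)\big)^2d\varsigma+O(|\eta|^3).
\]
For imaginary $\eta$ the same bound holds with $|\eta|^2$ and the imaginary part. Adding the two resulting inequalities and letting $\eta\to0$, we find
\[
t\int_\Sigma|h-\alpha_\Sigma|^2\,d\varsigma\le\frac{\kappa T\beta^2}{1-\beta^2}\le\frac{\gamma\beta^2}{1-\beta^2}.
\]
Now let $\Sigma$ exhaust the arcs of $\p A$. The numbers $\alpha_\Sigma$ are bounded; let $\alpha$ be a limit point. Since $\gamma/t=s/r$, Fatou's lemma gives \eqref{eq:W}.
\end{proof}

From now on $F$ is given by Lemma \ref{lem:second}. By \eqref{eq:r} and \eqref{eq:W},
\begin{equation}\label{eq:Wsmall}
W\le C\,\frac{r-1}{r}\le C .
\end{equation}

\subsection{The geometry of the super-level set}
The next lemma nearly reverses \eqref{eq:W}, but without the factor $r$.

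\begin{lemma}\label{lem:cauchy}
There are zeros $a_1,\dots,a_n$ of $F$, with $0\le n\le W$ and $|a_j|^{-2}\le Cr/s$, such that
\[
\Big|\beta+\sum_{j=1}^na_j^{-2}\Big|^2\le\frac Ws\Big(1+C\,\frac{W+\ell}{s}\Big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:close}(a), $A$ contains a circle centred at $0$ of radius at least $\sqrt s/2$. Let $U$ be the component of $A$ containing this circle, with its holes filled in. Then $U$ is a bounded simply connected domain containing $D_{s/4}$, and $\Gamma=\p U$ is a connected subset of $\p A$. Let $S=|U|$ and $\Gamma'=U\cap\p A$, and let $a_1,\dots,a_n$ be the zeros of $F$ in $U$. We have $|a_j|^{-2}\le e^{\ell+1}/s$, by \eqref{eq:jensen} if $a_j\in D_s$ and trivially otherwise. So $|a_j|^{-2}\le Cr/s\le C$.

\smallskip
\textsc{Step I:} \emph{Bounds for $n$ and $S$.} The function $h$ is holomorphic near $\overline A$, and $\Gamma\cup\Gamma'$ is the boundary of $A\cap U$. Green's formula, the argument principle and \eqref{eq:dz} give
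\[
\int_{\p A}|\xi|^2d\varsigma=s,\qquad\int_{\Gamma'}|\xi|^2d\varsigma=n-|U\setminus A|\le n,\qquad\int_{\Gamma'}(h-\alpha)\,\xi\,d\varsigma=-n .
\]
By Cauchy--Schwarz, $n^2\le Wn$, so $n\le W$.

Let $\Psi(\zeta)=\sum_{k\ge1}c_k\zeta^k$ map the unit disc conformally onto $U$. On $\Gamma$ we have $\log|F|^2=\log t+|z|^2$. The sub-mean value inequality for $\log|F\circ\Psi|^2$ therefore gives
\[
\log T\le\log t+\sum|c_k|^2\le\log t+\sum k|c_k|^2=\log t+S,
\]
that is, $S\ge s-\ell$.

\smallskip
\textsc{Step II:} \emph{$\Gamma$ is nearly a circle.} By the residue theorem,
\[
-\alpha+\sum_ja_j^{-1}=\int_\Gamma\frac{h-\alpha}{z}\,\xi\,d\varsigma .
\]
The right-hand side has modulus at most $2\sqrt W$. As $n\le W\le C$, we get $|\alpha|\le C\sqrt W$.

On $\Gamma$ we then have $s/5\le|\bar z-\alpha|^2\le2|\xi|^2+2|h-\alpha|^2$. Integration gives $\varsigma(\Gamma)\le C$, and hence $\int_\Gamma|h|^2d\varsigma\le CW$. Since $|dz|=2\pi|\xi|\,d\varsigma$, Cauchy--Schwarz yields
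\begin{equation}\label{eq:length}
\int_\Gamma|dz|\le C\sqrt s,\qquad\int_\Gamma|h|\,|dz|\le C\sqrt{sW}.
\end{equation}
Along $\Gamma$ we have $d|z|^2=2\Re(h\,dz)$. Moreover $\Gamma$ is connected, and $\min_\Gamma|z|^2\le S\le\max_\Gamma|z|^2$. Therefore $\big||z|^2-S\big|\le C\sqrt{sW}$ on $\Gamma$.

\smallskip
\textsc{Step III:} \emph{Cauchy's formula.} By Step II, on $\Gamma$,
\[
\frac1{|z|^2}=\frac2S-\frac{|z|^2}{S^2}+O\Big(\frac W{s^2}\Big),\qquad\frac1{|z|^4}=\frac1{S^2}+O\Big(\frac{\sqrt{sW}}{s^3}\Big).
\]
The integrals of $1/z$, $\bar z$ and $h$ against $dz/(2\pi i)$ on $\Gamma$ are $1$, $S$ and $n$. So \eqref{eq:dz}, \eqref{eq:length} and $n\le W$ give
\[
\int_\Gamma\frac{|\xi|^2}{|z|^4}\,d\varsigma=\frac1{2\pi i}\int_\Gamma\frac1{|z|^2}\frac{dz}z-\frac1{2\pi i}\int_\Gamma\frac{h\,dz}{|z|^4}=\frac1S+O\Big(\frac W{s^2}\Big)\le\frac1s\Big(1+C\frac{W+\ell}s\Big).
\]
The lemma follows by applying Cauchy--Schwarz to the residue identity
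\[
\beta+\sum_ja_j^{-2}=\int_\Gamma(h-\alpha)\,\frac{\xi}{z^2}\,d\varsigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:best}(iii)]
If $\beta=0$, then $W=0$, so $h$ is constant. Then $h\equiv h(0)=0$ and $T=1$, which is impossible. So $\beta>0$. Combining Lemma \ref{lem:cauchy} with \eqref{eq:r}, \eqref{eq:W} and \eqref{eq:Wsmall}, we obtain
\begin{equation}\label{eq:final}
r\,\Big|1+\frac1\beta\sum_{j=1}^na_j^{-2}\Big|^2\le1+C\,\frac{r-1}{s}.
\end{equation}
Here $|\sum_ja_j^{-2}|\le CWr/s\le C\beta^2$, and $\beta\to0$. The right-hand side tends to $1$, so $r\to1$. By \eqref{eq:Wsmall}, $W\to0$, and so the integer $n\le W$ is eventually zero. Then \eqref{eq:final} reads $r-1\le C(r-1)/s$. Since $r>1$, this is a contradiction for large $s$.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

For $0<\beta<1$, let $T=\sqrt{1-\beta^2}$ and $G_\beta(z)=\sqrt T\,e^{\beta z^2/2}$. Then
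\[
u_{G_\beta}(x+iy)=Te^{-(1-\beta)x^2-(1+\beta)y^2},\qquad\|G_\beta\|=1,\qquad I(s)=1-e^{-Ts}.
\]
Let $E_\beta$ be the super-level set of measure $s$. It is an ellipse with axis ratio $\sqrt{(1+\beta)/(1-\beta)}$, so $\As(E_\beta)\ge c\beta$ with $c>0$ absolute.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:best}(i)--(iii)]
For the pair $(G_\beta,E_\beta)$,
\[
\frac{\dist^2}{\delta}=\frac{2(1-\sqrt T)(e^s-1)}{e^{(1-T)s}-1}.
\]
This tends to $2$ as $T\to0$, and to $(e^s-1)/s$ as $T\to1$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:sharp}]
For $s\ge1$ use $(G_\beta,E_\beta)$, for which $\log(1+(e^s-1)\delta)=(1-T)s\le s\beta^2$. For $s\le1$ and $\beta\le\frac12$ use $(1,E_\beta)$, for which
\[
(1-e^{-s})\,\delta=\int_{E_\beta\triangle D_s}\big|e^{-|z|^2}-e^{-s}\big|\le Cs^2\beta^2 .
\]
In both cases the first inequality in \eqref{eq:set} is reversed up to an absolute factor. For small $\beta$, so is the second.
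\end{proof}

For (iv) we expand beyond second order, as K\"onig \cite{Ko} did for the Sobolev inequality.

\begin{proof}[Proof of Theorem \ref{thm:best}(iv)]
Let $F=\sqrt T(1+\e z^2)$ with $T=(1+2\e^2)^{-1}$, the test function of \cite[Section 6]{GGRT}. For small $\e>0$ we have $\max u=T$. For $\tau$ in a bounded range, the curve $u=Te^{-\tau}$ is given in polar coordinates by $|z|^2=X(\theta)$, where
\[
X=\tau+q(X),\qquad q(X)=\log|1+\e Xe^{2i\theta}|^2=2\e X\cos2\theta-\e^2X^2\cos4\theta+\cdots .
\]
Lagrange inversion gives $X=\tau+\sum_{k\ge1}\frac1{k!}\p_\tau^{k-1}\big(q(\tau)^k\big)$. Up to $O(\e^5)$, the averages in $\theta$ of $q,q^2,q^3,q^4$ are
\[
0,\qquad2\e^2\tau^2+\tfrac12\e^4\tau^4,\qquad-3\e^4\tau^4,\qquad6\e^4\tau^4 .
\]
So the curve encloses the measure $\sigma=\tau+2\e^2\tau+\e^4(\tau^3-6\tau^2+6\tau)+O(\e^5)$. Inverting this relation, we get, uniformly for $\sigma\le s$,
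\[
u^*(\sigma)=Te^{-\sigma}\big(1+2\e^2\sigma+\e^4(\sigma^3-4\sigma^2+2\sigma)+O(\e^5)\big).
\]
For $\Omega=A$, integration gives $(e^s-1)\delta=s(1-T)+\e^4(s^3-s^2)+O(\e^5)$. On the other hand, $\dist^2=1-T+\e^4+O(\e^6)$. Therefore
\[
\frac{e^s-1}{s}\,\delta-\dist^2=\e^4(s^2-s-1)+O(\e^5),
\]
which is negative for small $\e$ if $s<(1+\sqrt5)/2$.
\end{proof}

\section{Extension to higher dimensions}\label{sec:d}

For $f\in L^2(\R^d)$ and $\Omega\subset\R^{2d}$, define $\mathcal Vf$, $\dist(f)$ and $\As(\Omega)$ as before, with the window $2^{d/4}e^{-\pi|x|^2}$. With $\rho$, $\Lambda$ and $\gamma=se^{-\rho}$ as in Section \ref{sec:fock}, the deficit is $\delta=1-\int_\Omega|\mathcal Vf|^2/(\Lambda\|f\|_2^2)$.

\begin{theorem}\label{thm:d}
For every $d\ge1$, with a computable constant $C_d$,
\[
\dist(f)^2\le16\,\frac{\Lambda}{\gamma}\,\delta,\qquad\As(\Omega)^2\le C_d\Big(1+\frac1\rho\Big)\frac{\Lambda}{\gamma}\,\delta .
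\]
For no $d$ and $s$ can $16$ be replaced by a number less than $1$. For every $s$, the second bound is optimal up to a factor depending only on $d$.
\end{theorem}

The corresponding bound in \cite[Theorem 7.1]{GGRT} is $\dist(f)^2\le C(d)\,\delta/(1-\Lambda)$. Since $\gamma/(1-\Lambda)\sim\rho/d$ as $s\to\infty$, we gain a factor of order $s^{1/d}$. The only missing ingredient is a substitute for Theorem \ref{thm:KF}.

\begin{prop}\label{prop:two}
For $d\ge2$ and $|\Omega|=s$,
\[
\lambda_1(\Omega)+\lambda_2(\Omega)\le M:=\max_{|E|=s}\int_E(1+|z_1|^2)e^{-|z|^2}\le2\Lambda-\frac\gamma4 .
\]
\end{prop}

\begin{proof}
\textsc{Step I:} \emph{Reduction to one variable.} Fix $\e>0$. By compactness, as in Proposition \ref{prop:gap}, the quantity
\[
\int_E(u_{F_1}+u_{F_2})-\e\|\nabla F_1\|^2-\e\|\nabla F_2\|^2
\]
attains its maximum over orthonormal pairs and sets of measure $s$, with $E$ a super-level set of $u_{F_1}+u_{F_2}$. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\mathcal H=L_E-\e N$. The span of $F_1,F_2$ maximizes the trace of $\mathcal H$, so after a unitary change of basis in it we have $\mathcal HF_i=\mu_iF_i$. After a unitary change of coordinates in $\C^d$, we also have $\ip{\p_jF_2,F_1}=0$ for $j\ge2$.

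Expansion in monomials shows that $\ip{z_j\p_jF_i,NF_i}=\|\nabla\p_jF_i\|^2+\|\p_jF_i\|^2$. Lemma \ref{lem:comm} therefore gives, in the sense of forms,
\[
\sum_{i=1}^2\ip{(\mathcal H-\mu_i)\p_jF_i,\p_jF_i}\ge\e\sum_{i=1}^2\|\p_jF_i\|^2 .
\]
For $j\ge2$ the left-hand side is nonpositive, because $\mathcal H\le\mu_1$ everywhere and $\mathcal H\le\mu_2$ on $F_1^\perp$. So $F_1$ and $F_2$ depend only on $z_1$.

Write $z=(z_1,z')$. On each slice $z'=\mathrm{const}$, apply Theorem \ref{thm:KF}, replacing the slice of $E$ by a centred disc of the same measure. This gives $\int_E(u_{F_1}+u_{F_2})\le M$, so the penalized maximum is at most $M$. Letting $\e\to0$ and using the density of polynomials proves the first inequality.

\smallskip
\textsc{Step II:} \emph{Estimate of $M$.} Let $x=|z_1|^2$ and $\chi(x)=x-\log(1+x)$. The set attaining $M$ is
\[
E=\{\chi(x)+|z'|^2<\tau\}=\{x<X(z')\},
\]
where $X\ge0$, and $\tau>0$ is determined by
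\[
\int_0^\infty(\tau-\chi(x))_+^{d-1}dx=(d-1)!\,s=\int_0^\infty(\rho-x)_+^{d-1}dx .
\]
Let $\bar x$ be the average of $x$ over $E$, so that $\int X\,dm(z')=s$ and $\int X^2dm(z')=2s\bar x$. Where $X>0$ we have $(1+X)e^{-X-|z'|^2}=e^{-\tau}$. Integrating in $z_1$ and using Cauchy--Schwarz, we get
\begin{equation}\label{eq:M}
M=2\int_Ee^{-|z|^2}-e^{-\tau}\int\frac{X}{1+X}\,dm(z')\le2\Lambda-\frac{se^{-\tau}}{1+2\bar x}.
\end{equation}

To bound $\tau$, let $\mathbb E$ denote the average on $(0,\rho)$ with weight $(\rho-x)^{d-2}$. The tangent line inequality for the convex function $y_+^{d-1}$ at $y=\rho-x$, inserted in the equation for $\tau$, gives $\rho-\tau\ge\mathbb E\log(1+x)$. Also
\[
\mathbb E\log x=\log\rho-\sum_{k=1}^{d-1}\frac1k\ge\log\frac{\rho}{2d}.
\]
As $\log(1+e^y)$ is convex, Jensen's inequality yields $e^{\rho-\tau}\ge1+\rho/(2d)$. In particular $\tau\le\rho$.

To bound $\bar x$, integrate by parts and use $x\chi'(x)\ge x-1$:
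\[
\tau\int_0^\infty(\tau-\chi)_+^{d-1}dx\ge\int_0^\infty(\tau-\chi)_+^d\,dx\ge d\int_0^\infty(x-1)(\tau-\chi)_+^{d-1}dx .
\]
So $\bar x\le1+\rho/d$. The term subtracted in \eqref{eq:M} is thus at least $\gamma\,\frac{1+\rho/(2d)}{3+2\rho/d}\ge\gamma/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:d}]
Put $\eta=\Lambda\delta/\gamma$. Proposition \ref{prop:gap} with $g=\gamma/4$ gives $1-T^2\le8\eta$. By \eqref{eq:dist}, $\dist(f)^2\le16\eta$.

For the set estimate we may assume $T\ge\frac12$, since otherwise $\eta\ge\frac3{32}$. We have $1-\Lambda=e^{-\rho}\sum_{k<d}\rho^k/k!\ge d\gamma/\rho$. So \eqref{eq:mono} gives $r-1\le\rho\eta/d$, and
\[
\log(r/T)\le r-1+2(1-T)\le(\rho+16)\,\eta .
\]
Next, $-\Lambda''$ is positive and decreasing, with $-\Lambda''(s)=\gamma\rho/(ds^2)$. Hence
\[
2\Lambda(s)-\Lambda(s-a)-\Lambda(s+a)\ge\frac{\gamma\rho\,a^2}{2ds^2}.
\]
Lemma \ref{lem:set} now gives $\As(A)^2\le C_d(1+16/\rho)\eta$ and $(a/s)^2\le4d\eta/\rho$. We conclude by \eqref{eq:tri}.

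For sharpness, take $F=G_\beta(z_1)$, let $E_\beta$ be its super-level ellipsoid of measure $s$, and let $\beta\to0$. Here $I(s)=\Lambda(Ts)$, so $\eta\sim1-T\sim\dist^2\sim\beta^2/2$, while $\As(E_\beta)\ge c_d\beta$. This proves the claim about the constant $16$, and the optimality of the set estimate for $\rho\ge1$. For $\rho\le1$ take $F=1$ and the same set. With $B=\{|z|^2<\rho\}$, we have
\[
\Lambda\delta=\int_{E_\beta\triangle B}\big|e^{-|z|^2}-e^{-\rho}\big|\le C_d\,\gamma\rho\beta^2,
\]
which gives optimality in this range as well.
\end{proof}

\end{document}
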